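\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,hyperref}
\title{A direct proof that powers on the unit circle add no open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\oring}{oring}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
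\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\KVS}{K\operatorname{-VS}}
\newcommand{\ag}[1]{{\langle#1\rangle}}
\newcommand{\up}[1]{{}^{*}#1}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
Zhang proved that, under the Schanuel conjecture for $K$-powers, every open set definable in the real field with $K$-powers on the unit circle is semialgebraic. We give a short proof of this theorem inside a single ultrapower of the intended structure. It needs no amalgamation, no axiomatization and no result on atypical intersections. Apart from basic model theory and semialgebraic geometry, it uses only classical theorems of Kronecker, Ax and Laurent.
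\end{abstract}

\maketitle

\section{Introduction}

One way to measure the tameness of an expansion of the real ordered field $\bR_{\oring}$ is to look at its open definable sets. In the best case they are all semialgebraic. This paper concerns expansions by the trajectories
\[\Gamma_{\ba}:=\{(e^{2\pi ia_1t},\dots,e^{2\pi ia_nt})\mid t\in\bR\}\se(S^1)^n,\qquad\ba\in\bR^n.\]
Among them are the graphs $\Gamma_{(1,r)}$ of the multivalued maps $z\mapsto z^r$ on the unit circle.

Miller \cite{Mi11} studied expansions by locally closed trajectories of linear vector fields. For irrational $r$, the set $\Gamma_{(1,r)}$ is dense and codense in the torus, so it falls outside that analysis. Zhang \cite{Zh26} treated this case under a transcendence hypothesis. For a subfield $K\se\bR$, he works with the two-sorted structure
\[\bR^K:=(\bR_{\KVS},\bR_{\oring},\exp),\qquad\exp(t):=e^{2\pi it},\]
in which $\exp$ maps the $K$-vector space $\bR$ onto the circle $S^1\se(\bR_{\oring})^2$. The hypothesis is the following.

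\begin{conjecture}[SC$_K$, for $K$ of finite transcendence degree]
Every finite tuple $\bx$ of complex numbers satisfies $\ld^K(\bx)+\trd(e^{\bx})-\ld^\bQ(\bx)\geq-\trd(K)$.
\end{conjecture}

It follows from Schanuel's conjecture, and Bays, Kirby and Wilkie \cite{BKW10} proved it for generic $K$. We give a new proof of Zhang's main theorem and its corollary.

\begin{maintheorem}[Zhang]\label{thm:main}
Let $K\se\bR$ be a finitely generated field for which SC$_K$ holds. If $U\se(\bR_{\oring})^n$ is open and definable in $\bR^K$, with parameters, then $U$ is semialgebraic.
\end{maintheorem}

A formula mentions only finitely many scalars, and $\bR^K$ defines $\Gamma_{\ba}$ when $\ba\se K$. This gives the corollary.

\begin{corollary}
If SC$_K$ holds for all finitely generated $K\se\bR$, then the conclusion of Theorem \ref{thm:main} holds for $\bR^\bR$, and hence for the expansion of $\bR_{\oring}$ by all the sets $\Gamma_{\ba}$.
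\end{corollary}

The proof in \cite{Zh26} builds an amalgamation class of abstract $K$-powered fields, axiomatizes its rich members, and verifies the axioms in $\bR^K$. It uses the weak Conjecture on Intersections with Tori (weak CIT) twice, to express the predimension inequality and rotundity by first-order formulas. Kernel, prealgebraic and transcendental extensions each require their own argument.

We work instead in an ultrapower of $\bR^K$, and we neither use nor reprove the axiomatization. The proof rests on three observations.
\begin{itemize}
\item An ultraproduct of derivations is a derivation, and it kills the nonstandard rationals. Ax's theorem therefore applies directly to multiplicative relations with nonstandard exponents. This replaces the first use of weak CIT.
\item An extension of predimension zero is described by semialgebraic manifolds transversal to dense subgroups of tori. Transversality says that a determinant does not vanish, so it is visibly first-order. This replaces rotundity and the second use of weak CIT. New kernel elements need no separate treatment.
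\item Over $\bR$, such a manifold meets the subgroup in a countable set. Hence generic elements of the field exist in every interval, and transcendental extensions reduce to realizing a cut.
\end{itemize}

Several ingredients come from earlier work. The predimension and the two-sorted setting are due to Zilber \cite{Zi03}, following Hrushovski \cite{Hr93}. For complex powers, Zilber \cite{Zi15} showed that the predimension inequality passes to elementary extensions by combining Laurent's theorem with weak CIT, itself a consequence of Ax's theorem \cite{Zi02,Ki09}. Section \ref{sec:ineq} is a shorter route to a statement of that kind. Using Ax's theorem to obtain non-degenerate systems, and then counting their isolated solutions, follows Kirby's treatment of exponential algebraicity \cite{Ki10}. Intersecting the image of an open map with a dense subgroup is the method of \cite[Section 9]{Zh26}; see also \cite{Zi02,Ga21}. The final argument with boxes is that of Boxall and Hieronymi \cite[Theorem 2.2]{BH12}.

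Section \ref{sec:pre} lists the facts we use, and Section \ref{sec:str} introduces strong substructures. Section \ref{sec:ineq} shows that a countable one exists; only there is SC$_K$ needed. Section \ref{sec:tra} deals with transversals, Section \ref{sec:bf} gives the back-and-forth argument, and Section \ref{sec:ope} proves Theorem \ref{thm:main}.

\subsection*{Notations}

The field $K$ is fixed as in Theorem \ref{thm:main}, and $K=\bQ$ is allowed. Bold letters denote finite tuples, on which $\exp$, derivations, products and quotients act coordinatewise. For $\bq\in\bZ^n$ we put $\by^{\bq}=\prod_jy_j^{q_j}$. We write $\ag{Z}^K$ for the $K$-span of $Z$, and $\ld^K(\bx/Z)$ for the $K$-linear dimension of $\bx$ modulo this span; likewise for $\bQ$. Transcendence degree is denoted by $\trd$.

\section{Preliminaries}\label{sec:pre}

\subsection{The ultrapower}

Fix a non-principal ultrafilter on $\bN$. We write $\up{Z}\supseteq Z$ for the ultrapower of a set $Z$, and $[z_\nu]$ for the class of a sequence. Let
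\[\M=(V,R,\ex)\]
be the ultrapower of $\bR^K$. The language is countable, so $\M$ is $\aleph_1$-saturated. Both $V$ and $R$ are copies of $\up{\bR}$, and we identify $R^2$ with $R(i)=\up{\bC}$. The homomorphism $\ex$ maps $V$ onto the unit circle $S\se R(i)$, with kernel $\up{\bZ}$. The field $K$ acts on $V$ and is also a subfield of $R$.

Call a subset of $R^n$ \emph{small} if it lies in an ultraproduct of countable subsets of $\bR^n$. Countable unions of small sets are small, as one sees by taking the union separately at each index $\nu$. Images of small sets under semialgebraic maps are small, and a small subset of $R$ contains no interval.

\subsection{Real closed fields}

Let $k\se R$ be a real closed subfield. For a subset $Z$ of $R$ or $R^2$, let $k\ag{Z}$ be the real closure in $R$ of the field generated over $k$ by the coordinates of the points of $Z$. We write $\bs\equiv_k\bs'$ if the two tuples have the same type over $k$ in the ordered field $R$. The next fact is a standard consequence of $C^1$ cell decomposition \cite[Chapters 3 and 7]{Dr98} and saturation.

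\begin{fact}\label{fact:rcf}
Let $k$ be countable, and let $\bs\in R^r$ be algebraically independent over $k$.
\begin{enumerate}
\item Every $k$-semialgebraic set containing $\bs$ is a neighbourhood of $\bs$, and so is the set $\{\bs'\mid\bs'\equiv_k\bs\}$.
\item Every element of $k\ag{\bs}$ has the form $\phi(\bs)$, for a $k$-semialgebraic function $\phi$ which is $C^1$ near $\bs$.
\end{enumerate}
\end{fact}

By (1), the value $\phi(\bs)$ determines the germ of $\phi$ at $\bs$. Partial differentiation therefore induces derivations $\partial_1,\dots,\partial_r$ of $k\ag{\bs}(i)$ that vanish on $k(i)$.

\subsection{Torus and exponential}

We use the following three theorems.

\begin{fact}[Kronecker \cite{Kr84}]\label{fact:kro}
If the rows of $T\in\bR^{n\times m}$ are $\bQ$-linearly independent, then $\exp(T\bR^m)$ is dense in $(S^1)^n$.
\end{fact}

\begin{fact}[Laurent \cite{La84}]\label{fact:lau}
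Let $\Gamma\se\bC^\times$ be a subgroup of finite rank, and let $P\in\bC[Y_1,\dots,Y_n]$ be non-zero. The zeros of $P$ in $\Gamma^n$ lie in finitely many cosets of proper algebraic subgroups of $(\bC^\times)^n$. Thus each of them satisfies one of finitely many equations $\by^{\bq}=\gamma$, with $\bq\in\bZ^n\setminus\{0\}$ and $\gamma\in\Gamma$.
\end{fact}

\begin{fact}[Ax {\cite[Theorem 3]{Ax71}}]\label{fact:ax}
Let $\Delta$ be any set of derivations of a field $E$ of characteristic zero, with field of common constants $C$. Suppose that $\bx\in E^n$ is $\bQ$-linearly independent modulo $C$, and that $\by\in(E^\times)^n$ satisfies $\partial\by/\by=\partial\bx$ for all $\partial\in\Delta$. Then
\[\trd(\bx,\by/C)\geq n+\rk(\partial x_j)_{\partial\in\Delta,\,j\leq n}.\]
\end{fact}

We need Ax's theorem only in a form that does not mention $\bx$.

\begin{corollary}\label{cor:ax}
Let $E,\Delta,C$ be as above, and let $\by\in(E^\times)^n$ be multiplicatively independent modulo $C^\times$. Suppose that the vectors $\partial\by/\by$, for $\partial\in\Delta$, span an $E$-space of dimension $\rho$ contained in $TE^d$, where $T\in C^{n\times d}$. Then
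\[\trd(\by/C)+d\geq n+\rho.\]
\end{corollary}
\begin{proof}
Write $\partial\by/\by=T\bw_\partial$. Adjoin a $d$-tuple $\bt$ of indeterminates, and extend each $\partial$ to $E(\bt)$ by $\partial\bt=\bw_\partial$. Let $C'\supseteq C$ be the new field of constants. The tuple $\bx=T\bt$ satisfies $\partial\bx=\partial\by/\by$. If $\bq\in\bZ^n$ and $\bq\cdot\bx\in C'$, then $\by^{\bq}\in C'\cap E=C$, so $\bq=0$. Fact \ref{fact:ax} now gives $n+\rho\leq\trd(\bx,\by/C')\leq d+\trd(\by/C)$.
\end{proof}

\section{Strong substructures}\label{sec:str}

\begin{definition}
A \emph{partial substructure} of $\M$ is a pair $\X=(X,k)$, where $X$ is a $\bQ$-subspace of $V$ and $k$ is a real closed subfield of $R$, such that $K\se k$ and $\ex(X)\se k(i)$. We call it a \emph{substructure} if $X$ is a $K$-subspace. For $Z\se V$ and $\bx\se V$, put
\begin{align*}
\X[Z]&:=(\ag{X,Z}^\bQ,\;k\ag{\ex(Z)}),\\
\delta(\bx/\X)&:=\ld^K(\bx/X)+\trd(\ex(\bx)/k)-\ld^\bQ(\bx/X).
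\end{align*}
We say that $\X$ is \emph{strong} if $\delta(\bx/\X)\geq0$ for all $\bx\se V$.
\end{definition}

Note that $k$ may be larger than the field generated by $\ex(X)$. Since $\bar y=y^{-1}$ on $S$, a point of $S$ and its pair of coordinates contribute the same transcendence degree. Both $\X[\bx]$ and $\delta(\bx/\X)$ depend on $\bx$ only through $\ag{X,\bx}^\bQ$, and
\begin{equation}\label{eq:add}
\delta(\bx\bz/\X)=\delta(\bx/\X)+\delta(\bz/\X[\bx]).
\end{equation}
The definition and the next lemma apply equally to $\bR^K$ in place of $\M$.

\begin{lemma}\label{le:zero}
Let $\X=(X,k)$ be a strong partial substructure.
\begin{enumerate}
\item Let $Y$ be a $\bQ$-subspace with $Y\se\ag{X}^K$ or $\ex(Y)\se k(i)$. Then $\delta(\bz/\X)=0$ for all $\bz\se Y$, and $\X[Y]$ is strong.
\item Let $\delta(\bx/\X)=0$ and $Y=\ag{X,\bx}^K$. Then $\delta(\bx\bz/\X)=0$ for all $\bz\se Y$, and $\X[Y]$ is a strong substructure.
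\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:add}, $\X[\bz]$ is strong whenever $\delta(\bz/\X)=0$.

(1) For $\bz\se Y$, one of the first two terms of $\delta(\bz/\X)$ vanishes and the other is at most $\ld^\bQ(\bz/X)$. Hence $\delta(\bz/\X)=0$, and $\X[\bz]$ is strong. For any $\bw$, we have $\delta(\bw/\X[Y])=\delta(\bw/\X[\bz])\geq0$ once $\bz\se Y$ is large enough.

(2) Apply (1) to $\X[\bx]$, and use \eqref{eq:add}.
\end{proof}

\begin{lemma}\label{le:trans}
Let $\X=(X,k)\se\Y=(Y,l)$ be partial substructures. If $\Y$ is strong and $\delta(\bx/\X)\geq0$ for all $\bx\se Y$, then $\X$ is strong.
\end{lemma}
\begin{proof}
Given a tuple from $V$, we may replace it by one of the form $\bx'\bx''$, where $\bx'\se Y$ and $\bx''$ is $\bQ$-independent over $Y$. Then $\delta(\bx''/\X[\bx'])\geq\delta(\bx''/\Y)\geq0$, and \eqref{eq:add} applies.
\end{proof}

For a strong substructure $\X=(X,k)$, define a subset of $R$ containing $k$ by
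\[\Cl(\X):=\bigcup\{k\ag{\ex(\bx)}\mid\bx\se V,\ \delta(\bx/\X)=0\}.\]

\begin{lemma}\label{le:generic}
If $u\in R\setminus\Cl(\X)$, then $(X,k\ag{u})$ is strong.
\end{lemma}
\begin{proof}
Suppose that $\delta(\bx/(X,k\ag{u}))<0$. Adjoining $u$ to $k$ lowers $\trd(\ex(\bx)/k)$ by at most one. So it does lower it, and $\delta(\bx/\X)=0$. By exchange, $u\in k\ag{\ex(\bx)}\se\Cl(\X)$.
\end{proof}

\section{Predimension inequality}\label{sec:ineq}

The goal of this section is the following.

\begin{proposition}\label{prop:base}
The ultrapower $\M$ has a countable strong substructure.
\end{proposition}

We begin in $\bR^K$. Let $\I$ consist of the zero space and the real closure of $K$. For real $\bx$, applying SC$_K$ to $2\pi i\bx$ gives $\delta(\bx/\I)\geq-2\trd(K)$. Among real tuples containing $1$, choose $\ba$ with $\delta(\ba/\I)$ minimal. By \eqref{eq:add}, $(A,k):=\I[\ba]$ is strong in $\bR^K$. The space $A$ is finite-dimensional and contains $\bQ$, and $k$ is countable. Put
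\[B:=\{t\in\bR\mid\exp(t)\in k(i)\}.\]
Lemma \ref{le:zero}(1) shows that $(B,k)$ is strong in $\bR^K$, and that
\begin{equation}\label{eq:B}
\ld^K(\bz/A)=\ld^\bQ(\bz/A)\quad\text{for all }\bz\se B.
\end{equation}

By division with remainder, $A+\up{\bZ}$ is a $\bQ$-space. So we have a chain of partial substructures of $\M$:
\[\A_0=(A,k)\ \se\ \A_1=(A+\up{\bZ},k)\ \se\ \A_2=(\up{A},\up{k})\ \se\ \A_3=(\up{B},\up{k}).\]
We show that they are strong in $\M$, starting from the top.

\begin{lemma}\label{le:top}
$\A_3$ is strong.
\end{lemma}
\begin{proof}
It suffices to consider $\bx=[\bx_\nu]\in V^n$ which is $\bQ$-independent over $\up{B}$. Put $\by=\ex(\bx)$, $\by_\nu=\exp(\bx_\nu)$ and $C=\up{k}(i)$. Since $\up{B}=\ex^{-1}(C)$, the tuple $\by$ is multiplicatively independent modulo $C^\times$.

For almost all $\nu$, the numbers $\ld^\bQ(\bx_\nu/B)$ and $\trd(\by_\nu/k)$ take fixed values $d$ and $\rho$. Also $\ld^K(\bx_\nu/B)\leq\ld^K(\bx/\up{B})$ for almost all $\nu$, by \L o\'s's theorem. As $(B,k)$ is strong in $\bR^K$, we obtain
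\begin{equation}\label{eq:std}
d-\rho\leq\ld^K(\bx/\up{B}).
\end{equation}

Let $\Delta$ consist of all maps $[z_\nu]\mapsto[\partial_\nu z_\nu]$, where each $\partial_\nu$ is a derivation of $\bC$ vanishing on $k(i)$. These maps are derivations of $\up{\bC}$. Because $k(i)$ is algebraically closed, it is the field of common constants of the possible $\partial_\nu$. Hence $C$ is the field of common constants of $\Delta$. For fixed $\nu$, the possible vectors $\partial_\nu\by_\nu/\by_\nu$ span a space of dimension $\trd(\by_\nu/k)$. Hence the vectors $\partial\by/\by$, for $\partial\in\Delta$, span a space of dimension $\rho$.

For almost all $\nu$, choose $T_\nu\in\bQ^{n\times d}$ with $\bx_\nu\in T_\nu\bR^d+B^n$. The map $t\mapsto\partial_\nu\exp(t)/\exp(t)$ is $\bQ$-linear and vanishes on $B$, so $\partial_\nu\by_\nu/\by_\nu\in T_\nu\bC^d$. Thus every $\partial\by/\by$ lies in the column space of $T=[T_\nu]$, whose entries belong to $\up{\bQ}\se C$. Corollary \ref{cor:ax} and \eqref{eq:std} give
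\[n\leq\trd(\by/C)+d-\rho\leq\trd(\by/C)+\ld^K(\bx/\up{B}).\]
This says that $\delta(\bx/\A_3)\geq0$.
\end{proof}

\begin{lemma}\label{le:steps}
For $j=0,1,2$, we have $\delta(\bx/\A_j)\geq0$ for all $\bx$ in the vector space part of $\A_{j+1}$.
\end{lemma}
\begin{proof}
For $\bQ$-subspaces $X\se Y$ of $V$, the following are equivalent, since each says that the natural map $K\otimes_\bQ(Y/X)\to V/\ag{X}^K$ is injective:
\begin{itemize}
\item[(a)] $\ld^K(\bx/X)=\ld^\bQ(\bx/X)$ for all $\bx\se Y$;
\item[(b)] if $\bl\in K^r$ is $\bQ$-independent, $\bz\in Y^r$ and $\bl\cdot\bz\in\ag{X}^K$, then $\bz\se X$.
\end{itemize}
For $j=0$ and $j=2$ we verify (b). Then (a) gives the required inequality.

\emph{Case $j=0$.} Subtracting a tuple from $A$, we may assume that $\bz\se\up{\bZ}$. The element $c=\bl\cdot\bz$ lies in $\ag{A}^K\se\bR$. The equation $\bl\cdot\bt=c$ has at most one solution in $\bZ^r$, so $\bz$ is standard. Hence $\bz\se A$.

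\emph{Case $j=2$.} By \eqref{eq:B}, condition (b) holds for $A\se B$. Since $\ag{\up{A}}^K\se\up{(\ag{A}^K)}$, \L o\'s's theorem gives (b) for $\up{A}\se\up{B}$.

\emph{Case $j=1$.} The group $\Gamma=\exp(A)$ has finite rank, and $A+\up{\bZ}=\ex^{-1}(\Gamma)$. We may assume that $\bx\in(\up{A})^n$ is $\bQ$-independent over $A+\up{\bZ}$. Then $\by=\ex(\bx)$ lies in $(\up{\Gamma})^n$, and $\by^{\bq}\notin\Gamma$ for all $\bq\in\bZ^n\setminus\{0\}$. By Fact \ref{fact:lau} and \L o\'s's theorem, $\by$ is not a zero of any non-zero polynomial over $\bC$. So $\trd(\by/k)=n$, and $\delta(\bx/\A_1)\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:base}]
By Lemmas \ref{le:top} and \ref{le:steps}, three applications of Lemma \ref{le:trans} show that $\A_0$ is strong in $\M$. By Lemma \ref{le:zero}(1), $\A_0[\ag{A}^K]$ is a countable strong substructure.
\end{proof}

\section{Transversals}\label{sec:tra}

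Call a matrix $T\in K^{n\times m}$ \emph{free} if it has rank $m$ and its rows are $\bQ$-linearly independent. For such $T$, put $H_T:=\ex(TV^m)\se S^n$.

\begin{definition}
A \emph{transversal} to a free matrix $T\in K^{n\times m}$ is a semialgebraic $C^1$ map $g:O\to S^n$, on a non-empty open set $O\se R^{n-m}$, such that the $n\times n$ matrix
\[J_g:=\left(\,T\ \middle|\ \frac{\partial_1g}{g}\ \middle|\ \cdots\ \middle|\ \frac{\partial_{n-m}g}{g}\,\right)\]
over $R(i)$ is invertible at every point of $O$. When $n=m$, the set $O$ is a single point.
\end{definition}

Being a transversal is expressed by a formula of ordered rings in the parameters of $g$ and the entries of $T$.

\begin{lemma}\label{le:meet}
If $g$ is a transversal to $T$, then $g^{-1}(H_T)$ is non-empty and small.
\end{lemma}
\begin{proof}
By \L o\'s's theorem, it suffices to show that for a transversal $g:O\to(S^1)^n$ over $\bR$, the preimage of $H=\exp(T\bR^m)$ is non-empty and countable. Consider
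\[h:\bR^m\times O\longrightarrow(S^1)^n,\qquad h(\bt,\bs)=\exp(-T\bt)\,g(\bs).\]
Its matrix of logarithmic derivatives is $J_g$ with the first $m$ columns multiplied by $-2\pi i$. So $h$ is a local diffeomorphism. Its image is open, and therefore meets $H$ by Fact \ref{fact:kro}. Since $H$ is a group, $h(\bt,\bs)\in H$ implies $g(\bs)\in H$. Finally, $g^{-1}(H)$ is the projection of the fibre $h^{-1}(1,\dots,1)$, which is discrete and hence countable.
\end{proof}

Conversely, tuples of predimension zero lie on transversals.

\begin{lemma}\label{le:exists}
Let $\X=(X,k)$ be a countable strong substructure, let $\bb\in V^m$ be $K$-independent over $X$, and let $T\in K^{n\times m}$ be free with $\delta(T\bb/\X)=0$. Then there are a $k$-semialgebraic transversal $g$ to $T$ and a point $\bs$ of its domain, algebraically independent over $k$, such that $g(\bs)=\ex(T\bb)$ and $k\ag{\bs}=k\ag{\ex(T\bb)}$.
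\end{lemma}
\begin{proof}
Put $\bx=T\bb$ and $\by=\ex(\bx)$. As $X$ is a $K$-subspace and $T$ is free, $\ld^K(\bx/X)=m$ and $\ld^\bQ(\bx/X)=n$. Hence $\trd(\by/k)=n-m$. Let $\bs\in R^{n-m}$ be a transcendence basis of $k\ag{\by}$ over $k$. By Fact \ref{fact:rcf}, $\by=g(\bs)$ for a $k$-semialgebraic $C^1$ map $g$ from a neighbourhood of $\bs$ to $S^n$. It suffices to show that $J_g(\bs)$ is invertible, since we can then shrink the neighbourhood.

Suppose it is not. Put $E=k\ag{\bs}(i)$. The columns of $T$ are independent, so some non-trivial $E$-linear combination $\partial$ of the derivations $\partial_1,\dots,\partial_{n-m}$ of $E$ satisfies
\[\partial\by/\by=T\bw\quad\text{for some }\bw\in E^m.\]
We have $\partial\bs\neq0$, and $E$ is algebraic over $k(\by)$, so $\partial\by\neq0$. Let $C\supseteq k(i)$ be the field of constants of $\partial$.

Multiplying $\bx$ and $T$ by a matrix in $\operatorname{GL}_n(\bQ)$, we may assume that $\bx=\bx'\bx''$, where $\by'=\ex(\bx')$ lies in $C$, while $\by''=\ex(\bx'')$ is non-empty and multiplicatively independent modulo $C^\times$. Let $T'$ and $T''$ be the corresponding blocks of rows of $T$. Then $T'\bw=0$ and $\partial\by''/\by''=T''\bw\neq0$. The kernel of $T'$ has a basis with entries in $K$, of size
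\[d=m-\rk T'=\ld^K(\bx''/X,\bx').\]
So $\partial\by''/\by''$ lies in the column space of a matrix over $K\se C$ with $d$ columns. Corollary \ref{cor:ax}, with $\Delta=\{\partial\}$ and $\rho=1$, yields
\[\trd(\by''/C)+d\geq|\bx''|+1.\]
Since $k(\by')\se C$, it follows that $\delta(\bx''/\X[\bx'])\geq1$. As $\X$ is strong, \eqref{eq:add} gives $\delta(\bx/\X)\geq1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:small}
If $\X=(X,k)$ is a countable strong substructure, then $\Cl(\X)$ is small.
\end{corollary}
\begin{proof}
Let $u\in k\ag{\ex(\bx)}$ with $\delta(\bx/\X)=0$. We may assume that $\bx$ is $\bQ$-independent over $X$. Let $\bb$ be a $K$-basis of $\ag{X,\bx}^K$ over $X$. After subtracting a tuple from $X$, we have $\bx=T\bb$ with $T$ free. By Lemma \ref{le:exists} and Fact \ref{fact:rcf},
\[u\in\phi\big(g^{-1}(H_T)\big)\]
for some $k$-semialgebraic function $\phi$ and some $k$-semialgebraic transversal $g$ to $T$. This set is small by Lemma \ref{le:meet}, and there are only countably many triples $(T,g,\phi)$.
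\end{proof}

\section{Back-and-forth}\label{sec:bf}

Let $\F$ be the set of isomorphisms $f:\X\to\X'$ between countable strong substructures that fix the subfield $K\se R$ pointwise. Writing $\X=(X,k)$ and $\X'=(X',k')$, such an isomorphism consists of a $K$-linear bijection $X\to X'$ and an isomorphism of ordered fields $k\to k'$, which commute with $\ex$. The latter is elementary for the ordered field $R$. If $W$ is a $k$-semialgebraic set or map, $f(W)$ denotes the result of applying $f$ to its parameters.

\begin{lemma}\label{le:extend}
Let $f:\X\to\X'$ be in $\F$, let $\delta(\bx/\X)=0$, and put $Y=\ag{X,\bx}^K$. Then $f$ extends to a member of $\F$ with domain $\X[Y]$.
\end{lemma}
\begin{proof}
Let $\bb\in V^m$ be a $K$-basis of $Y$ over $X$. Let $p(\bt)$ consist of the formulas
\[\ex(T\bt)\in f(W),\]
where $n\in\bN$, $T\in K^{n\times m}$, and $W\se S^n$ is a $k$-semialgebraic set containing $\ex(T\bb)$. The set $p$ is countable, and up to equivalence it is closed under conjunction. To realize it, we need only satisfy each formula separately.

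Fix $T$ and $W$. First append rows to $T$, placing no condition on the new coordinates, so that $\bx\se\ag{X,T\bb}^\bQ$. Then $T$ has rank $m$. Next replace the rows of $T$ by a $\bZ$-basis of the group they generate, and replace $W$ by its preimage under the monomial map that recovers the old coordinates from the new ones. Neither step changes the set defined by the formula. Now $T$ is free, and $\delta(T\bb/\X)=0$ by Lemma \ref{le:zero}(2).

Take $g$ and $\bs$ from Lemma \ref{le:exists}. By Fact \ref{fact:rcf}(1), we may shrink the domain of $g$ so that its image lies in $W$. Since $f$ fixes the entries of $T$, the map $f(g)$ is a transversal to $T$ with image in $f(W)$. By Lemma \ref{le:meet}, $f(W)$ meets $H_T$. So the formula is satisfiable.

Let $\bb'$ realize $p$. Extend $f$ to a $K$-linear map on $Y$ by $\bb\mapsto\bb'$. By the definition of $p$, we can also extend $f$ to an embedding of ordered fields $k\ag{\ex(Y)}\to R$ such that $\ex(\bl\cdot\bb)\mapsto\ex(\bl\cdot\bb')$ for all $\bl\in K^m$. The two extensions commute with $\ex$.

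We check that the linear map can be taken to be injective. Suppose there is $\alpha\in K\setminus\bQ$. If $f(v)=0$, then $\ex(v)=\ex(\alpha v)=1$. So both $v$ and $\alpha v$ lie in $\up{\bZ}$, which forces $v=0$. Suppose instead that $K=\bQ$. By saturation, $\bigcap_{N\geq1}N\cdot\up{\bZ}$ is an uncountable $\bQ$-subspace of the kernel of $\ex$. Add to $\bb'$ a tuple from it which is independent over $\ag{X',\bb'}^\bQ$. This changes no value $\ex(\bl\cdot\bb')$, and it makes $\bb'$ independent over $X'$.

We now have an isomorphism $\X[Y]\to\X'[Y']$, where $Y'=\ag{X',f(\bx)}^K$. In particular $\delta(f(\bx)/\X')=0$. Both sides are countable, and they are strong by Lemma \ref{le:zero}(2).
\end{proof}

\begin{proposition}\label{prop:bf}
The set $\F$ is a back-and-forth system. Hence its members are elementary for $\M$, and every finite subset of $\M$ lies in a countable strong substructure.
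\end{proposition}
\begin{proof}
By Proposition \ref{prop:base}, $\F$ contains an identity map. As $\F$ is closed under inverses, it suffices to extend a given $f:\X\to\X'$ in $\F$ to any given element.

Let $u\in R$. If $u\in\Cl(\X)$, apply Lemma \ref{le:extend}. Otherwise $u\notin k$. By saturation, the elements realizing the image under $f$ of the cut of $u$ over $k$ include an interval. By Corollary \ref{cor:small}, one of them, say $u'$, lies outside $\Cl(\X')$. Then $u\mapsto u'$ extends $f$ to an isomorphism $(X,k\ag{u})\to(X',k'\ag{u'})$, and both sides are strong by Lemma \ref{le:generic}.

Let $v\in V$. By the previous paragraph, we may assume that $\ex(v)\in k(i)$. Then $\delta(v/\X)=0$ by Lemma \ref{le:zero}(1), and Lemma \ref{le:extend} applies.
\end{proof}

\section{Open core}\label{sec:ope}

\begin{proposition}\label{prop:open}
If $U\se R^n$ is open and definable in $\M$, then $U$ is semialgebraic.
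\end{proposition}
\begin{proof}
By Proposition \ref{prop:bf}, $U$ is definable over a countable strong substructure $\X=(X,k)$. Call $\bc\in R^{2n}$ \emph{generic} if it is algebraically independent over $k$ and $(X,k\ag{\bc})$ is strong. Generic tuples are dense, because Corollary \ref{cor:small} and Lemma \ref{le:generic} allow us to choose their coordinates one at a time in any prescribed intervals. If $\bc\equiv_k\bc'$ are both generic, then some member of $\F$ fixes $\X$ and sends $\bc$ to $\bc'$. So they have the same type over $\X$ in $\M$.

Write $Q_{\bc}$ for the open box $\prod_{j\leq n}(c_{2j-1},c_{2j})$. Suppose that $\bu\in U$ and $\bu'\equiv_k\bu$. We claim that $\bu'\in U$. Choose a generic $\bc$ with $\bu\in Q_{\bc}\se U$. By saturation, there is $\bc'$ with $\bu'\bc'\equiv_k\bu\bc$. By Fact \ref{fact:rcf}(1), every $\bc''$ close enough to $\bc'$ satisfies $\bc''\equiv_k\bc$ and $\bu'\in Q_{\bc''}$. Take such a $\bc''$ which is generic. It has the same type as $\bc$ over $\X$ in $\M$, so $Q_{\bc''}\se U$. This proves the claim.

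By the claim and saturation, each point of $U$ lies in a $k$-semialgebraic subset of $U$. There are only countably many such sets, so by saturation again, finitely many of them cover $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $\up{U}\se R^n$ is open and definable in $\M$. By Proposition \ref{prop:open}, it is defined by a formula of ordered rings with parameters in $R$. The existence of such parameters is a first-order statement about the parameters of $U$, so it also holds in $\bR^K$. Hence $U$ is semialgebraic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ax71} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BKW10} M. Bays, J. Kirby and A. J. Wilkie, \emph{A Schanuel property for exponentially transcendental powers}, Bull. Lond. Math. Soc. \textbf{42} (2010), 917--922.

\bibitem{BH12} G. Boxall and P. Hieronymi, \emph{Expansions which introduce no new open sets}, J. Symb. Log. \textbf{77} (2012), 111--121.

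\bibitem{Dr98} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University Press, 1998.

\bibitem{Ga21} F. Gallinaro, \emph{Solving systems of equations of raising-to-powers type}, arXiv:2103.15675.

\bibitem{Hr93} E. Hrushovski, \emph{A new strongly minimal set}, Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

\bibitem{Ki09} J. Kirby, \emph{The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. (N.S.) \textbf{15} (2009), 445--486.

\bibitem{Ki10} J. Kirby, \emph{Exponential algebraicity in exponential fields}, Bull. Lond. Math. Soc. \textbf{42} (2010), 879--890.

\bibitem{Kr84} L. Kronecker, \emph{N\"aherungsweise ganzzahlige Aufl\"osung linearer Gleichungen}, Sitzungsber. K\"onigl. Preuss. Akad. Wiss. (1884), 1179--1193.

\bibitem{La84} M. Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

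\bibitem{Mi11} C. Miller, \emph{Expansions of o-minimal structures on the real field by trajectories of linear vector fields}, Proc. Amer. Math. Soc. \textbf{139} (2011), 319--330.

\bibitem{Zh26} Y. Zhang, \emph{Raising to powers on the unit circle}, arXiv:2608.08655.

\bibitem{Zi02} B. Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. Lond. Math. Soc. (2) \textbf{65} (2002), 27--44.

\bibitem{Zi03} B. Zilber, \emph{Raising to powers in algebraically closed fields}, J. Math. Log. \textbf{3} (2003), 217--238.

\bibitem{Zi15} B. Zilber, \emph{The theory of exponential sums}, arXiv:1501.03297.

\end{thebibliography}

\end{document}
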